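\documentclass[a4paper,twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bJ}{\mathbf{J}}

\title{Magnetic shift of the B$^+$ level in a degenerate valence band:
exact zero-range solution and a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero-range model of a positively charged acceptor in a
magnetic field, including light and heavy holes and the spin of the
inner hole. At every field strength and for arbitrary band warping, the
diamagnetic shift of a level with binding energy $E^+$ is at most
$(\gamma_1\mu_BB)^2/12E^+$. The constant is optimal. For a spherical
band we obtain the quadratic shifts of all six sublevels in closed form,
and a bound for interactions of finite range. For the B$^+$ level seen
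by resonant tunneling in silicon, the bounds at 14~T are 0.15~meV for
zero range and 0.56~meV for a range of 4~nm, whereas 1~meV is measured.
The tunneling shift also contains the Zeeman energy of the neutral
acceptor. This supplies a linear term, which earlier analyses lacked.
\end{abstract}

\maketitle

A dopant atom in a tunnel barrier is a quantum dot whose spectrum is set
by the host crystal. Transport through single donors and acceptors in
silicon now resolves their charge states and Zeeman
levels~\cite{Sellier,Heijden}. The most extended charge state is the one
with two carriers, D$^-$ for a donor and A$^+$ for an acceptor. Its size
governs the coupling to electrodes and to other atoms, and a magnetic
field is the natural probe of that size. For an acceptor, however, the
relation between size and level shift is not that of atomic physics,
because each bound hole is a superposition of light and heavy holes.

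Caro \emph{et al.}~\cite{Caro} observed the B$^+$ level of boron by
tunneling through a $\delta$-doped silicon barrier. They found a binding
energy $E^+\approx6.7$~meV and a shift of about 1~meV at 14~T, which
they identified as diamagnetic. A fit of the atomic formula gave an
outer-hole radius of 6 or 13~nm, depending on the hole mass inserted.
Smit \emph{et al.}~\cite{Smit} classified the possible shifts by group
theory, with undetermined coefficients. They favored a singlet ground
state, although effective-mass calculations give a
quintet~\cite{Rodina}. They also found that the data follow
$B(1+\alpha B)$ with $\alpha=0.046$~T$^{-1}$, and noted that a singlet
does not explain the linear part.

The standard description of such a weakly bound carrier is the
zero-range potential. Its solution in a magnetic field is known for a
single mass~\cite{Demkov}. In the degenerate valence band it has been
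used for the $g$ factor of one hole~\cite{Malyshev} and for A$^+$
centers in quantum wells~\cite{Averkiev}. The linear Zeeman effect is
known for any spherical potential~\cite{Miserev}, and higher orders have
been calculated numerically for neutral acceptors~\cite{Schmitt}. Here
we solve the two-hole zero-range problem in a magnetic field. We obtain
a sharp bound on the diamagnetic shift at all fields, and its weak-field
coefficient for any ratio of the hole masses. To our knowledge neither
has been given before. Both contain only measured quantities, so that
the interpretation of the experiment can be tested without a fit.

We count hole energies upward and put $\hbar^2/2m_0=1$, so that
$b=eB/\hbar$ equals $\mu_BB$. The outer hole has the Luttinger
Hamiltonian~\cite{Luttinger}
\begin{align}
H={}&T(\boldsymbol{\pi})-2\kappa b\,\bn\cdot\bJ,\qquad
\boldsymbol{\pi}=\bk-\tfrac12b\,\bn\times\br,\label{H}\\
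T(\bk)={}&(\gamma_1+\tfrac52\gamma_2)k^2-2\gamma_2\sum_ik_i^2J_i^2
\nonumber\\
&-\gamma_3\sum_{i\ne j}k_ik_j(J_iJ_j+J_jJ_i).\nonumber
\end{align}
Here $\bn$ is the field direction, $\bJ$ is the spin $3/2$, and $T(\bk)$
is positive definite. Writing $T=\sum T_{ij}k_ik_j$ with
$T_{ij}=T_{ji}$, we have $\sum_iT_{ii}=3\gamma_1$. The spherical band is
the case $\gamma_2=\gamma_3=\gamma$, with inverse masses
$a_h=1/m_h=\gamma_1-2\gamma$ and $a_l=1/m_l=\gamma_1+2\gamma$.

The inner hole, bound by 45.7~meV, is kept in the $\Gamma_8$ ground
quartet of B$^0$ and is described by a $4\times4$ matrix $H_c(B)$. We
measure its energy from the center of the quartet, so that $\tr H_c=0$.
For the spherical band we take $H_c=-g_cb\,\bn\cdot\bJ_c$. The two holes
attract in the six antisymmetric spin states
$\Gamma_1+\Gamma_3+\Gamma_5$, which for the spherical band are a singlet
($J=0$) and a quintet ($J=2$). The interaction is
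\begin{equation}
V=-\sum_\Gamma\lambda_\Gamma|\varphi\rangle\langle\varphi|
\otimes P_\Gamma ,\label{V}
\end{equation}
where $P_\Gamma$ projects on a multiplet. We let the spherical form
factor $\varphi$ tend to $\delta(\br)$ at fixed zero-field binding
energies $\eps_\Gamma$. The largest of these is $E^+$.

A tunneling hole converts B$^0$ into B$^+$. At low temperature the
resonance therefore measures the difference of two ground-state
energies, as in other dopant spectroscopy~\cite{Sellier}. Let $E_2(B)$
be the lowest two-hole energy and $-E_Z(B)$ the lowest eigenvalue of
$H_c$. The shift of the resonant level is
\begin{equation}
\Delta E=E_Z+\Delta E_{\rm dia},\qquad
\Delta E_{\rm dia}=E_2(B)+E^+.\label{add}
\end{equation}
The term $E_Z=\frac32|g_c|\mu_BB$ is absent from the analyses of
Refs.~\onlinecite{Caro} and \onlinecite{Smit}. The mean diamagnetic
shift of the inner hole is common to both charge states and cancels.

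Our first result holds for all band parameters, for any ground
multiplet, and for every strength and direction of the field. In
ordinary units,
\begin{equation}
\Delta E_{\rm dia}\le\frac{(\gamma_1\mu_BB)^2}{12E^+},\qquad
\langle r^2\rangle\le\frac{\hbar^2\gamma_1}{4m_0E^+},\label{bound}
\end{equation}
where $\langle r^2\rangle$ refers to the outer hole at $B=0$. Neither
constant can be lowered.

Our second result gives the six sublevels $(J,M)$ for the spherical
band. For $\eps_0\ne\eps_2$, each bound sublevel has the energy
\begin{align}
E_{JM}={}&-\eps_J-\tfrac12(g+g_c)Mb\nonumber\\
&+\Big[D-\frac{5-M^2}{16}(g-g_c)^2\Big]\frac{b^2}{\eps_J}+O(b^3).
\label{levels}
\end{align}
To write the coefficients, put $S=m_h^{3/2}+m_l^{3/2}$ and
\begin{gather*}
w_{h,l}=\frac{m_{h,l}^{3/2}}{S},\qquad
w=\frac{2m_hm_l}{(\sqrt{m_h}+\sqrt{m_l})\,S},\\
\eta=\tfrac15(3+4w),\quad c=4\gamma-\gamma_1,\quad
\nu=2(\gamma_1-\gamma-\kappa).
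\end{gather*}
Then
\begin{align}
g={}&g_0-\eta\nu,\qquad
g_0=\tfrac{10}{3}a_hw_h-\tfrac23cw_l-\tfrac83\gamma w,\label{g}\\
D={}&\frac{a_l^2-3c^2}{12}\,w_l-\frac{13}{6}a_h^2w_h
+\frac{5}{16}\Big[g^2+\frac{g_0^2-g^2}{\eta}\Big].\label{D}
\end{align}
The quantity $g$ is the one-hole zero-range $g$
factor~\cite{Malyshev}, which we rederive because it is needed for $D$.
Equation~(\ref{levels}) includes all Van Vleck terms.

We begin with the solution at arbitrary field. By Eq.~(\ref{V}) a bound
state has the form $(H+H_c-E)^{-1}\varphi\,\chi$. The spin vector $\chi$
lies in the range of $P=\sum P_\Gamma$ and obeys
\[
P\langle\varphi|(H+H_c-E)^{-1}|\varphi\rangle\chi
=\sum_\Gamma\lambda_\Gamma^{-1}P_\Gamma\chi .
\]
At $B=0$, cubic symmetry and scaling give
$\langle\varphi|(H+\eps)^{-1}|\varphi\rangle=C_0-C\sqrt\eps+o(1)$, with
a divergent number $C_0$. For the spherical band $C=S/8\pi$. The field
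changes the gauge-invariant part of the resolvent by $O(b/k^4)$ at large
$k$, which is integrable, so that it adds no divergence. Subtraction of
$C_0$ leaves
\begin{equation}
\sum_nP\big[F(e_n-E)\otimes|n\rangle\langle n|\big]\chi
=\sum_\Gamma\sqrt{\eps_\Gamma}\,P_\Gamma\chi .\label{sec}
\end{equation}
Here $e_n$ and $|n\rangle$ are the eigenvalues and eigenvectors of
$H_c$. The $4\times4$ matrix $F$ is fixed by the free Landau problem:
\[
\frac{dF}{d\eps}=\frac1C\langle\br=0|(H+\eps)^{-2}|\br=0\rangle,
\]
with $F-\sqrt\eps\to0$ for $\eps\to\infty$. For a multiplet that is not
bound, $\sqrt{\eps_\Gamma}$ is replaced by a negative number, or the
multiplet is left out of $P$. The levels at any field are the roots of
the $6\times6$ problem (\ref{sec}).

To prove Eq.~(\ref{bound}) we use the zero-field states as trial
functions. They are $G\chi$, with $G(\bk)=[T(\bk)+\eps]^{-1}$ and
$\eps=E^+$. We average their energies over an orthonormal basis of the
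ground multiplet. Since $\Gamma_8$ is irreducible, $\int G^2d^3k$ is a
multiple of the unit matrix, and so is the averaged spin density matrix
of either hole. Hence $H_c$ averages to zero. The part of $H$ linear in
$b$ is odd under time reversal and also averages to zero; this would
remain true with a cubic Zeeman term.

What is left is $\frac14b^2\langle T(\bn\times\br)\rangle$. This is a
quadratic form in $\bn$ with cubic symmetry, so it equals its average
over the three axes. Therefore, at every field,
\begin{equation}
\Delta E_{\rm dia}\le\frac{b^2}{12}
\big[3\gamma_1\langle r^2\rangle-\langle T(\br)\rangle\big].
\label{var}
\end{equation}

We need an upper bound on the first average and a lower bound on the
second. Let $I_n=\int\tr G^n\,d^3k$. From $I_n\propto\eps^{3/2-n}$ and
$\partial_\eps I_n=-nI_{n+1}$ it follows that
\begin{equation}
I_3=\frac{I_2}{4\eps},\qquad I_4=\frac{I_3}{2\eps},\qquad
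I_5=\frac{5I_3}{16\eps^2}.\label{In}
\end{equation}
With $\partial_i=\partial/\partial k_i$, $v_i=\partial_iT$ and summation
over $i$,
\[
X\equiv I_2\langle r^2\rangle=\int\tr(\partial_iG)^2
=\int\tr G^2v_iG^2v_i .
\]
The integral of $\partial_i\tr(G^3v_i)$ vanishes, because $G^3v_i$
decays as $k^{-5}$. Using $\partial_iG=-Gv_iG$ and
$\partial_iv_i=6\gamma_1$, we obtain
\begin{equation}
6\gamma_1I_3=X+2\int\tr G^3v_iGv_i\ge3X .\label{X}
\end{equation}
The inequality follows in an eigenbasis of $G$, from
$p^3q+pq^3\ge2p^2q^2$ for positive eigenvalues $p$ and $q$. Together
with Eq.~(\ref{In}) it gives $\langle r^2\rangle\le\gamma_1/2\eps$,
which is the second part of Eq.~(\ref{bound}).

For the other average we introduce the scalar product
$(U,U')=\int\tr U^\dagger(T+\eps)U'\,d^3k$ and the matrix functions
\[
U_1=-\tfrac12\partial_i\partial_iG,\qquad U_2=4\eps G^3-G^2 .
\]
In real space $U_1=fG$ with $f=r^2/2$. The function $(T+\eps)G$ is a
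$\delta$ function at the origin, where $f^2G$ vanishes. The identity
$[f,[f,T]]=-2T(\nabla f)$ thus gives
$(U_1,U_1)=I_2\langle T(\br)\rangle$. An integration by parts and the
scaling $X\propto\eps^{-3/2}$ give
\begin{align*}
(U_1,U_2)&=\tfrac12\int\tr\partial_iG\,\partial_i(4\eps G^2-G)\\
&=-\eps\,\partial_\eps X-\tfrac12X=X .
\end{align*}
Furthermore $(U_2,U_2)=16\eps^2I_5-8\eps I_4+I_3=2I_3$. The
Cauchy-Schwarz inequality now yields
\begin{equation}
\langle T(\br)\rangle\ge\frac{X^2}{2I_2I_3}
=2\eps\langle r^2\rangle^2 .
\end{equation}
The bracket in Eq.~(\ref{var}) is therefore at most
$3\gamma_1\rho-2\eps\rho^2$, with $\rho=\langle r^2\rangle$. This
function increases on the allowed interval $0\le\rho\le\gamma_1/2\eps$
and reaches $\gamma_1^2/\eps$ at its end. This proves
Eq.~(\ref{bound}).

For $\gamma_2=\gamma_3=0$ there is equality in Eq.~(\ref{X}), and
Eqs.~(\ref{g}) and (\ref{D}) give $g=2\kappa$ and $D=\gamma_1^2/12$. A
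singlet with $g_c=g$ then saturates the energy bound as $B\to0$, with
the single-mass shift $(\hbar\omega_c)^2/48E^+$. Both constants are
therefore optimal.

We next derive Eqs.~(\ref{levels})--(\ref{D}), taking $\bn$ along $z$.
For the spherical band $F$ is diagonal in the spin projection $m$.
Rotational symmetry, time reversal and scaling restrict its expansion to
\begin{equation}
F_m=\sqrt{\eps-gbm}
+\frac{[D+D'(m^2-\frac54)]\,b^2}{2\eps^{3/2}}+O(b^3),\label{Fm}
\end{equation}
which defines the numbers $g$, $D$ and $D'$. The left side of
Eq.~(\ref{sec}) is diagonal in the antisymmetrized pairs $(m,m')$, with
elements
\[
\tfrac12\big[F_m(-E-g_cbm')+F_{m'}(-E-g_cbm)\big].
\]
Put $M=m+m'$ and $\eps'=-E-\frac12(g+g_c)Mb$. To second order this
element is
\begin{align*}
\sqrt{\eps'}+\frac{b^2}{2\eps'^{3/2}}\Big[D
&+\tfrac12D'(m^2+m'^2-\tfrac52)\\
&-\tfrac1{16}(g-g_c)^2(m-m')^2\Big].
\end{align*}
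For $M\ne0$ there is one pair, and it has $m^2+m'^2=\frac52$ and
$(m-m')^2=5-M^2$. The two states with $M=0$ contain the pairs
$(\frac32,-\frac32)$ and $(\frac12,-\frac12)$ with equal weights, so the
same two relations hold on average. Their mutual coupling is $O(b^2)$
and enters the energy at $O(b^4)$. Thus $D'$ drops out of all six
levels, and equating the element to $\sqrt{\eps_J}$ gives
Eq.~(\ref{levels}).

It remains to calculate $g$ and $D$. Let Tr denote the trace per unit
volume. The resolvent is the Laplace transform of $e^{-tH}$, so that
Eq.~(\ref{Fm}) corresponds to
\begin{align}
\mathrm{Tr}\,e^{-tH}&=2S(4\pi t)^{-3/2}(1+\zeta b^2t^2+\dots),
\nonumber\\
\mathrm{Tr}\,J_ze^{-tH}&=2S(4\pi t)^{-3/2}(\tfrac54gbt+\dots),
\label{heat}
\end{align}
with $D=\frac5{16}g^2-\frac12\zeta$.

We separate the two kinds of hole by means of the interband matrix of
Kane's model~\cite{Kane},
\[
K=\begin{pmatrix}
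-\frac{\sqrt3}{2}\pi_+&\pi_z&\frac12\pi_-&0\\[2pt]
0&-\frac12\pi_+&\pi_z&\frac{\sqrt3}{2}\pi_-
\end{pmatrix}.
\]
Here $\pi_\pm=\pi_x\pm i\pi_y$, and the columns run from $m=\frac32$ to
$-\frac32$. Define $N=\boldsymbol{\pi}^2-2bJ_z$ and
$N'=\boldsymbol{\pi}^2-b\sigma_z$. Multiplication of the matrices, with
$[\pi_x,\pi_y]=ib$, shows that
\begin{gather}
H=H_0+\nu bJ_z,\qquad H_0=a_hN+4\gamma K^\dagger K,\nonumber\\
KN=N'K,\qquad KK^\dagger=\boldsymbol{\pi}^2+\tfrac12b\sigma_z .
\label{fact}
\end{gather}

We first treat $\nu=0$. On the kernel of $K$ we have $H_0=a_hN$. The
operator $(KK^\dagger)^{-1/2}K$ maps the orthogonal complement unitarily
onto the two-component functions. It turns $N$ into $N'$, and $H_0$ into
$H'=a_l\boldsymbol{\pi}^2+cb\sigma_z$. Hence
\begin{align*}
\mathrm{Tr}\,e^{-tH_0}
&=\mathrm{Tr}\,e^{-ta_hN}-\mathrm{Tr}\,e^{-ta_hN'}
+\mathrm{Tr}\,e^{-tH'}\\
&=2Z(a_h)\cosh(3a_hbt)+2Z(a_l)\cosh(cbt),
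\end{align*}
where $Z(a)=(4\pi at)^{-3/2}abt/\sinh(abt)$ is the usual Landau trace.
Its expansion gives
\begin{equation}
\zeta_0=\tfrac{13}{3}a_h^2w_h+(\tfrac12c^2-\tfrac16a_l^2)w_l .
\label{zeta}
\end{equation}

The $g$ factor follows from the resolvent identity
\begin{align*}
(H_0+\eps)^{-1}={}&(a_hN+\eps)^{-1}\\
&-4\gamma K^\dagger(H'+\eps)^{-1}(a_hN'+\eps)^{-1}K .
\end{align*}
The diagonal part of $KJ_zK^\dagger$ is
$\sigma_z(\boldsymbol{\pi}^2-\frac12\pi_z^2)+\frac54b$. To first order
in $b$, a Landau sum over a function of $\boldsymbol{\pi}^2$ and $\pi_z$
equals the momentum integral. Write $h=(a_hk^2+\eps)^{-1}$ and
$l=(a_lk^2+\eps)^{-1}$, so that $4\gamma k^2hl=h-l$. Then, at $b\to0$,
\begin{align*}
&b^{-1}\mathrm{Tr}\,J_z(H_0+\eps)^{-1}\\
&\quad=\int\Big\{10a_hh^2
-8\gamma hl\big[\tfrac54+\tfrac56k^2(a_hh-cl)\big]\Big\}\\
&\quad=\int\Big\{\tfrac{25}{3}a_hh^2-\tfrac53cl^2
-\tfrac{20}{3}\gamma hl\Big\},
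\end{align*}
with the measure $d^3k/(2\pi)^3$. In units of $S/(8\pi\sqrt\eps)$ the
integrals of $h^2$, $l^2$ and $hl$ are $w_h$, $w_l$ and $w$, and the
left side is $\frac52g_0$. This gives $g_0$.

We now restore $\nu$, which need not be small. It adds
$-\nu\int\tr J_zGJ_zG$ to the last expression. Let $P_h$ and $P_l$
project on heavy and light holes of momentum $\bk$. The angular averages
of $\tr(J_zP_h)^2$, $\tr(J_zP_l)^2$ and $\tr J_zP_hJ_zP_l$ are
$\frac32$, $\frac32$ and 1. Thus $\frac52g$ changes by
$-\nu(\frac32+2w)$, which proves Eq.~(\ref{g}). Differentiating the
first line of Eq.~(\ref{heat}) with respect to $\nu$ and comparing with
the second gives $\partial\zeta/\partial\nu=-\frac54g$. Therefore
$\zeta=\zeta_0+5(g^2-g_0^2)/8\eta$, and Eq.~(\ref{D}) follows from
Eq.~(\ref{zeta}). As a check, $m_h\to\infty$ gives
$g=\frac35(2\kappa-\gamma_1)$, the potential-independent limit of
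Ref.~\onlinecite{Miserev}.

For silicon~\cite{Miserev} $\gamma_1=4.285$, $\gamma_2=0.339$,
$\gamma_3=1.446$ and $\kappa=-0.42$, while $g_c\approx-1.1$ for
boron~\cite{Merlet}. At 14~T, $\mu_BB=0.810$~meV. With $E^+=6.7$~meV,
Eq.~(\ref{bound}) limits the diamagnetic shift to 0.15~meV and the rms
radius to 3.5~nm. Even the binding energy of the isolated ion, 2.0~meV,
allows only 0.50~meV. These limits include the strong warping of the
silicon valence band.

With the spherical average $\gamma=(2\gamma_2+3\gamma_3)/5=1.003$ we
find $w_h=0.821$, $w=0.371$, $g=-1.37$ and $D=0.98$. The quadratic term
of the singlet is then 0.09~meV at 14~T. The effect of warping on this
number can be estimated as follows. To second order in $\gamma$ and
$\kappa$, Eq.~(\ref{D}) reads $D=(\gamma_1^2-5\gamma^2)/12$. At this
order the five quadrupolar terms of $T$ contribute separately, and
equally after an average over field directions. Warping thus replaces
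$5\gamma^2$ by $2\gamma_2^2+3\gamma_3^2$, which lowers $D$ by 0.12.

A real B$^0$ atom has a finite size, which pushes the outer hole outward
and can increase the shift severalfold. We can bound this effect without
knowing the interaction. Take the spherical band, and let $V$ be any
field-independent interaction that acts only within $r<R$ and respects
rotations, parity and time reversal. It may be nonlocal and depend on
both spins. For an even singlet ground state Eq.~(\ref{var}) still
holds, and becomes
\begin{equation}
\Delta E_{\rm dia}\le\frac{b^2}{6}
\langle r^2(\gamma_1+\gamma Q)\rangle,\qquad
Q=(\hat{\br}\cdot\bJ)^2-\tfrac54 .\label{varR}
\end{equation}
Note that $Q^2=1$ and that the angular average of $Q$ is zero.

The outer hole has total angular momentum $\frac32$, so its wave
function is $(u+vQ)/r$ acting on a constant spinor. For $s=r/R>1$ the
pair $(u,v)$ is a combination of the two decaying free solutions
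\[
u_\alpha=e^{-z_\alpha(s-1)},\quad
v_\alpha=\pm u_\alpha\Big(1+\frac{3}{z_\alpha s}
+\frac{3}{z_\alpha^2s^2}\Big).
\]
Here $z_\alpha=R\sqrt{E^+/a_\alpha}$, with the upper sign for $\alpha=h$
and the lower for $\alpha=l$. The exterior parts of the norm and of the
average in Eq.~(\ref{varR}) are quadratic forms in the two amplitudes.
Up to a common factor their matrices are $A$ and $R^2W$, where
\begin{align*}
A_{\alpha\beta}&=\int_1^\infty(u_\alpha u_\beta+v_\alpha v_\beta)\,ds,\\
W_{\alpha\beta}&=\int_1^\infty s^2
\big[\gamma_1(u_\alpha u_\beta+v_\alpha v_\beta)\\
&\qquad\qquad+\gamma(u_\alpha v_\beta+v_\alpha u_\beta)\big]\,ds .
\end{align*}
With $\sigma=z_\alpha+z_\beta$ and $p=z_\alpha z_\beta$, the integrals
that contain negative powers of $s$ are
\begin{align*}
\int_1^\infty(|v_\alpha v_\beta|-u_\alpha u_\beta)\,ds
&=\frac3p+\frac{3(\sigma+1)}{p^2},\\
\int_1^\infty s^2(|v_\alpha v_\beta|-u_\alpha u_\beta)\,ds
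&=\frac{3(\sigma+2)}{\sigma p}+\frac{3(\sigma+3)}{p^2}.
\end{align*}
The remaining integrands are polynomials times exponentials.

We choose $R=4$~nm, slightly more than the B$^0$ radius adopted in
Ref.~\onlinecite{Caro}. For $E^+=6.7$~meV this gives $z_h=1.1111$,
$z_l=0.6688$ and
\begin{gather*}
A=\begin{pmatrix}9.67&-19.14\\-19.14&43.26\end{pmatrix},\quad
W=\begin{pmatrix}80.5&-152.0\\-152.0&346.4\end{pmatrix},\\
12A-W=\begin{pmatrix}35.5&-77.7\\-77.7&172.7\end{pmatrix}.
\end{gather*}
The last matrix is positive definite. Inside the sphere
$r^2(\gamma_1+\gamma Q)<5.3R^2$. Hence
$\langle r^2(\gamma_1+\gamma Q)\rangle<12R^2$ for every such
interaction, and $\Delta E_{\rm dia}<0.56$~meV at 14~T.

\begin{table}[t]
\caption{Level shifts in meV at 14~T, for $E^+=6.7$~meV. The measured
shift is divided according to the fit of Ref.~\onlinecite{Smit}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lr}
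Measured $\Delta E$ (0.6 linear, 0.4 quadratic)&$\approx1$\\
$E_Z$ of B$^0$, zero temperature&1.34\\
$\Delta E_{\rm dia}$, zero range, spherical, order $B^2$&0.09\\
$\Delta E_{\rm dia}$, zero range, warped, all orders&$\le0.15$\\
$\Delta E_{\rm dia}$, range 4 nm, spherical, all orders&$<0.56$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these results with the experiment. Neither
bound allows the whole measured shift to be diamagnetic. The term $E_Z$,
on the other hand, is linear and nearly isotropic, and has the observed
sign and order of magnitude. A linear component of the shift is
therefore expected for a singlet: it belongs to the neutral atom onto
which the hole tunnels.

The sign of the shift also discriminates between the multiplets. In the
spherical zero-range model, take the lower quintet state with $|M|=2$ as
a trial function. Its linear energy is given by Eq.~(\ref{levels}). Its
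outer hole has $|m|=\frac32$ and $\frac12$ with equal weights, so by
time reversal its quadratic term equals the average in Eq.~(\ref{var}).
A quintet ground state would thus obey
\begin{equation}
\Delta E\le\big(\tfrac32|g_c|-|g+g_c|\big)\mu_BB
+\frac{(\gamma_1\mu_BB)^2}{12E^+}
\end{equation}
at every field. At 14~T the right side is $-0.5$~meV, so the resonance
would move to lower bias, contrary to observation. Within this model the
quintet, which symmetry arguments could not rule out~\cite{Smit}, is
excluded as the ground state. This argument does not cover a $\Gamma_3$
doublet split far from $\Gamma_5$ by the cubic field.

Finally, we state the limits of the comparison. The zero-range singlet
gives a total of 1.4~meV at 14~T, which is 40\% above the measurement,
and its initial slope is about twice the fitted one. Thermal occupation
of the B$^0$ quartet reduces the Zeeman contribution, as does a
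splitting of the quartet by strain or electric fields. In the latter
case $E_Z$ is a maximum of functions linear in $B$. It is then convex,
as the data are, with a slope of at most $\frac32|g_c|\mu_B$. The
splittings in the devices are not known, and we do not claim to
reproduce the measured curve. Like the earlier analyses of the shift, we
have assumed a single center and a field-independent emitter level. We
have omitted the split-off band, and our bounds do not apply to a hole
spread over a large cluster of acceptors.

In conclusion, we have solved the zero-range A$^+$ problem in a magnetic
field for the degenerate valence band. The diamagnetic shift obeys a
sharp bound that involves only $\gamma_1$ and the binding energy, and
for a spherical band its weak-field coefficient is given in closed form.
This removes the choice between the light and heavy hole mass. For the
Si:B$^+$ resonance, diamagnetism of a single center falls short of the
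measured shift, and the Zeeman energy of B$^0$ must be included. A
direct test is possible on one unstrained boron atom at
$k_BT\ll\mu_BB$. For a singlet its resonance should start with a slope
close to 0.095~meV/T, and the diamagnetic shift is what remains after
this line is subtracted.

\end{document}
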